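# The Asimow–Roth theorem in every finite-dimensional normed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that infinitesimal, local and continuous rigidity are equivalent for every regular framework in every finite-dimensional normed space, with no hypothesis on the norm. Among well-positioned placements, the equivalence can fail only on a nowhere dense set. We show that this set can have nearly full measure, even for smooth norms close to the Euclidean norm. We then prove a quantitative substitute that holds almost everywhere in every normed space, with a sharp exponent. Finally, for a Baire-typical norm on $\mathbb R^d$, all three kinds of rigidity are almost everywhere equivalent to the existence of $d$ edge-disjoint spanning trees.

## 1. Introduction

### Definitions

Let $X=(\mathbb R^d,\|\cdot\|)$. Let $G=(V,E)$ be a finite simple graph with $n$ vertices, and put $D=dn$. We write $|\cdot|$ for Euclidean norms. Orient the edges, and for a placement $p\in X^V$ and an edge $e=vw$ put $p_e=p_v-p_w$. The *rigidity map* is
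$$f:X^V\to\mathbb R^E,\qquad f(p)=(\|p_e\|)_{e\in E}.$$
Let $\mathcal O_p$ be the orbit of $p$ under the isometry group of $X$, and let $\mathcal T(p)$ be its tangent space at $p$. Let $W$ be the set of *well-positioned* placements, those for which the norm is differentiable at every $p_e$.

A *flex* is a continuous path in $f^{-1}(f(p))$ starting at $p$. For $p\in W$, an *infinitesimal flex* is an element of $\ker df(p)$. The framework $(G,p)$ is

- *continuously rigid* if every flex stays in $\mathcal O_p$;
- *locally rigid* if $f^{-1}(f(p))$ and $\mathcal O_p$ coincide near $p$;
- *infinitesimally rigid* if $p\in W$ and $\ker df(p)=\mathcal T(p)$.

A placement $p\in W$ is *regular* if it maximises $\operatorname{rank}df$ on $W$. It is *locally regular* if it does so on $W\cap U$ for some neighbourhood $U$ of $p$.

### Previous results

Asimow and Roth [AR] proved that in Euclidean space the three notions agree at every regular placement, and hence almost everywhere. Versions for $\ell^q$ norms and polyhedral norms are due to Kitson and Power [KP] and Kitson [K]. For general norms, the best results I know of are the following.

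1. Dewar [D1, Theorem 1.1] proved the equivalence for *constant* frameworks, where $f$ is differentiable with constant rank on a whole neighbourhood of $p$. If the non-smooth points of the norm are dense and $E\ne\emptyset$, no framework is constant.
2. Dewar [D2] extended this to *weakly constant* frameworks, where all Clarke generalised derivatives of $f$, at all placements near $p$, have the same rank. He also proved that in every normed space
$$\text{infinitesimally rigid}\ \Rightarrow\ \text{locally rigid}\ \Rightarrow\ \text{continuously rigid},\tag{1}$$
and noted that both converses fail for particular frameworks.
3. For regular frameworks, the equivalence is known when the set of smooth points of the norm is open; see [D1] and [DHN, Theorem 2.1]. For analytic norms, almost every placement is regular [DN].

The set of matrices of rank at most $r$ is not convex, so regularity does not directly control generalised derivatives. In particular, [D2] does not show that an arbitrary graph has a weakly constant placement.

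### New results

Say that $f$ has a *normal form of rank $r$* at $p$ if
$$f=\Psi\circ\Phi_1\quad\text{on an open set }U\ni p,$$
where $\Phi=(\Phi_1,\Phi_2):U\to B_1\times B_2$ is a bi-Lipschitz homeomorphism onto a product of open balls in $\mathbb R^r\times\mathbb R^{D-r}$, and $\Psi:B_1\to\mathbb R^E$ is a bi-Lipschitz embedding.

Let $\Omega$ be the open set of placements at which $f$ has a normal form. It contains the constant placements. By the rank theorem of [BTV], as stated in [D2], it also contains the weakly constant ones. We do not use this last fact.

**Theorem A.** *For every normed space $X$ and every graph $G$:*

1. *A well-positioned placement lies in $\Omega$ if and only if it is locally regular. The open set $\Omega$ is dense in $X^V$.*
2. *On $\Omega$, local and continuous rigidity are equivalent.*
3. *At every locally regular placement, and so at every regular placement, infinitesimal, local and continuous rigidity are equivalent. Moreover, every infinitesimal flex is the initial velocity of a Lipschitz flex.*
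4. *$G$ has an infinitesimally rigid placement if and only if its continuously rigid placements are dense in some non-empty open set.*

This removes the hypothesis on the norm from item 3 above. The remaining theorems concern the "almost everywhere" half of the Asimow–Roth theorem. Let $\mu$ be the standard Gaussian probability measure on $(\mathbb R^d)^V$.

**Theorem B.** *Let $d\ge2$ and $\varepsilon>0$. There are norms $\nu_0,\nu_1$ on $\mathbb R^d$, smooth away from $0$ and arbitrarily $C^\infty$-close to $|\cdot|$ on the Euclidean sphere, such that the following hold for every graph $G$ with $n\ge2$.*

1. *If $G$ has $d$ edge-disjoint spanning trees, then a set of placements of $\mu$-measure at least $1-\varepsilon|E|$ is continuously rigid but not locally rigid for $\nu_0$.*
2. *If $G$ is $2d$-edge-connected, then a set of placements of $\mu$-measure at least $1-\varepsilon|E|$ is locally rigid but not infinitesimally rigid for $\nu_1$.*

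So "open and dense" in Theorem A cannot be replaced by "of full measure", for either converse in (1).

An almost-everywhere theorem does hold if local rigidity is made quantitative. For $\alpha\ge1$, call $(G,p)$ *$\alpha$-rigid* if there is $c>0$ with
$$|f(q)-f(p)|\ge c\operatorname{dist}(q,\mathcal O_p)^\alpha\quad\text{for all $q$ near $p$}.$$
This implies local rigidity, and the condition weakens as $\alpha$ increases. It is modelled on the Euclidean rigidity order of Gortler, Holmes-Cerfon and Theran [GHT].

**Theorem C.**

1. *In every normed space, for every graph and almost every placement, infinitesimal rigidity is equivalent to $2$-rigidity.*
2. *If the norm is $C^k$ away from $0$, where $k\ge2$, the same holds with $k$-rigidity.*
3. *These exponents are sharp. For every integer $k\ge2$ and every $\alpha>k$, there is a $C^k$ norm on $\mathbb R^2$ for which a positive-measure set of placements of $K_4$ is $\alpha$-rigid but not infinitesimally rigid.*

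In Euclidean space, the Łojasiewicz inequality makes every locally rigid framework $\alpha$-rigid for some $\alpha$. Part 2 therefore contains the classical almost-everywhere equivalence of local and infinitesimal rigidity.

The proof also shows that second-order rigidity, defined as in Section 5, implies local rigidity in every normed space. In [D2, Conjecture 7.1] it was conjectured that this implication can fail.

Finally, give the set of norms on $\mathbb R^d$ the topology of uniform convergence on the Euclidean sphere. It is open in the complete space of seminorms, so it is a Baire space.

**Theorem D.** *Let $d\ge2$. For a dense $G_\delta$ set of norms on $\mathbb R^d$, almost every placement of every graph $G$ is regular. For these norms, at every regular placement, each of the three kinds of rigidity holds if and only if $G$ has $d$ edge-disjoint spanning trees.*

The spanning-tree condition characterises the existence of an infinitesimally rigid placement in non-Euclidean planes [D3]. It was conjectured to do so in $\ell_q^d$, for $1<q<\infty$ and $q\neq2$, in [DKN].

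## 2. Standard facts

**(F1)** Isometries of $X$ are affine. The linear isometries form a compact Lie group, which preserves some inner product. The orbit $\mathcal O_p$ is a closed embedded smooth submanifold, and $\mathcal T(p)$ is obtained by evaluating the Lie algebra of the isometry group at $p$ [D1, Sections 2–3]. Hence $\dim\mathcal T(p)$ is lower semicontinuous in $p$, and $\mathcal T(p)\subseteq\ker df(p)$ for $p\in W$. If there are only finitely many linear isometries, then near $p$ the orbit consists of the translates of $p$.

**(F2)** A convex function on $\mathbb R^d$ is differentiable almost everywhere, and its derivative is continuous on the set where it exists [R, Theorem 25.5]. So $W$ has full measure and $df$ is continuous on $W$.

**(F3)** (Alexandrov; see [V, Theorem 14.25].) Let $g:\mathbb R^d\to\mathbb R$ be convex. For almost every $x$ there is a symmetric bilinear form $H$ such that
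$$g(x+h)=g(x)+dg(x)h+\tfrac12H(h,h)+o(|h|^2),$$
and such that $dg(x+h)=dg(x)+H(h,\cdot)+o(|h|)$ wherever $dg(x+h)$ exists.

**(F4)** (Tutte [T], Nash-Williams [NW].) A graph has $d$ edge-disjoint spanning trees if and only if every partition of $V$ into $s$ parts has at least $d(s-1)$ crossing edges. In a $2d$-edge-connected graph, such as $K_{2d+1}$, every partition with $s\ge2$ has at least $ds$ crossing edges.

**(F5)** Let $\nu$ be even, positively $1$-homogeneous, and positive and $C^2$ away from $0$. If $\nu^2$ has positive definite Hessian away from $0$, then $\nu$ is a norm. This condition survives even perturbations that are $C^2$-small on the sphere.

## 3. Proof of Theorem A

The key point is that the classical proof of the rank theorem needs only two things here: continuity of the derivative at one point, and a rank bound almost everywhere.

**Lemma 1.** *Let $p$ be locally regular, with $\operatorname{rank}df(p)=r$. Then $f$ has a normal form of rank $r$ at $p$, and every $u\in\ker df(p)$ is the initial velocity of a Lipschitz flex.*

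*Proof.* Put $A=df(p)$. Choose linear maps $\pi:\mathbb R^E\to\mathbb R^r$ and $P:X^V\to\mathbb R^{D-r}$ such that $(\pi A,P)$ is invertible. Set
$$\Phi=(\pi f,P).$$

Let $\eta>0$. By (F2), $\|df-A\|_{\rm op}\le\eta$ almost everywhere on a small ball about $p$. Since $f$ is Lipschitz, $f-A$ is $\eta$-Lipschitz on that ball. So near $p$, the map $\Phi$ differs from an invertible linear map by a map with arbitrarily small Lipschitz constant. By the contraction principle, $\Phi$ restricts to a bi-Lipschitz homeomorphism from an open set $U\ni p$ onto a product of open balls $B_1\times B_2$. Take $U$ so small that $\operatorname{rank}df\le r$ on $U\cap W$.

The map $F=f\circ\Phi^{-1}$ is Lipschitz and satisfies $\pi F(x,y)=x$. At any point where $F$ is differentiable,
$$\operatorname{rank}dF\le r\quad\Longrightarrow\quad\partial_yF=0.\tag{2}$$
Indeed, $\pi\,dF$ has rank $r$, so the hypothesis makes $\pi$ injective on the image of $dF$. Since $\pi\,\partial_yF=0$, the conclusion follows.

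By Rademacher's theorem, $\Phi^{-1}$ is differentiable almost everywhere. The set $\Phi(U\setminus W)$ is null because $\Phi$ is Lipschitz. The chain rule therefore gives $\operatorname{rank}dF\le r$ almost everywhere, and (2) gives $\partial_yF=0$ almost everywhere.

By Fubini's theorem, for almost every $x$ the Lipschitz map $F(x,\cdot)$ is constant on $B_2$. By continuity this holds for every $x$. Thus $F(x,y)=\Psi(x)$. The map $\Psi$ is Lipschitz and has the Lipschitz left inverse $\pi$, so this is a normal form.

For $u\in\ker A$, put
$$\gamma(t)=\Phi^{-1}\bigl(\Phi(p)+t(0,Pu)\bigr).\tag{3}$$
This is a Lipschitz flex. The map $\Phi^{-1}$ is differentiable at $\Phi(p)$ with derivative $(\pi A,P)^{-1}$, so $\gamma'(0)=u$. ∎

**Lemma 2.** *If $f$ has a normal form of rank $r$ on $U$, then $\operatorname{rank}df(q)=r$ for every $q\in U\cap W$.*

*Proof.* Translate coordinates so that $q$, $\Phi(q)$ and $f(q)$ are all $0$. Apply the rescaling $g\mapsto t^{-1}g(t\,\cdot)$ to $\Phi$, $\Phi^{-1}$ and $\Psi$. By the Arzelà–Ascoli theorem, the rescaled maps converge locally uniformly along some sequence $t\downarrow0$.

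In the limit we obtain a bi-Lipschitz homeomorphism $\Phi^0$ of $\mathbb R^D$ and a bi-Lipschitz embedding $\Psi^0$ of $\mathbb R^r$, with $df(q)=\Psi^0\circ\Phi_1^0$. So the image of $df(q)$ is homeomorphic to $\mathbb R^r$. ∎

**Lemma 3.** *If $f$ has a normal form of rank $r$ at $p$, then $\dim\mathcal T(p)\le D-r$, and*
$$\text{locally rigid}\iff\text{continuously rigid}\iff\dim\mathcal T(p)=D-r.$$

*Proof.* Since $\Psi$ is injective, $M=f^{-1}(f(p))\cap U$ is homeomorphic to $B_2$. It contains the manifold $\mathcal O_p\cap U$. Invariance of domain gives the inequality.

If equality holds, invariance of domain shows that $\mathcal O_p\cap U$ is open in $M$. So $(G,p)$ is locally rigid, and by (1) it is continuously rigid.

If the inequality is strict, then $M\not\subseteq\mathcal O_p$. Since $M$ is path-connected, some flex leaves $\mathcal O_p$. So continuous rigidity fails, and by (1) local rigidity fails too. ∎

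*Proof of Theorem A.* Lemmas 1 and 2 give the first assertion of part 1. Every non-empty open set $U$ meets $W$, and a point maximising the rank on $U\cap W$ is locally regular. So $\Omega$ is dense.

Part 2 follows from Lemma 3. Part 3 follows from Lemmas 1 and 3, because $D-r=\dim\ker df(p)$.

For part 4, let $p$ be infinitesimally rigid, with $r=\operatorname{rank}df(p)$. By (F1), $\dim\mathcal T(q)\ge D-r$ for all $q$ near $p$. This forces $\operatorname{rank}df(q)\le r$ for nearby $q\in W$, so $p$ is locally regular. By Lemmas 1 and 3, every placement near $p$ is continuously rigid.

Conversely, suppose the continuously rigid placements are dense in a non-empty open set. By part 1 and (F1), this set has a non-empty open subset $U$ on which $f$ has normal forms of one rank $r$ and $\dim\mathcal T$ is constant. By Lemma 3, the constant is $D-r$. By Lemma 2, every placement in $U\cap W$ is infinitesimally rigid. ∎

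## 4. Proof of Theorem B

We construct norms that agree to first order with multiples of the Euclidean norm on a large totally disconnected set of directions, and are otherwise generic.

### The norms

Let $\mathbb P$ be the projective space of $\mathbb R^d$ with its rotation-invariant probability measure. Write $[x]\in\mathbb P$ for the direction of $x\ne0$.

Choose a countable base of open sets with null boundaries. Delete open neighbourhoods of these boundaries, of total measure less than $\varepsilon$. What remains is a compact totally disconnected set $\Gamma$ of measure greater than $1-\varepsilon$. The set
$$\mathcal A=\{p:\ p_e\ne0\text{ and }[p_e]\in\Gamma\text{ for all }e\in E\}$$
satisfies $\mu(\mathcal A)\ge1-\varepsilon|E|$.

For $h\in C^\infty(\mathbb P)$ put $N_h(x)=|x|e^{h([x])}$. By (F5), this is a norm when $h$ is small. Define
$$\mathcal H_1=\{h:dh=0\text{ at every point of }\Gamma\},\qquad \mathcal H_0=\{h\in\mathcal H_1:h|_\Gamma=0\}.$$
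These are closed subspaces of the Fréchet space $C^\infty(\mathbb P)$. Put $\mathbb P_1=\mathbb P$ and $\mathbb P_0=\mathbb P\setminus\Gamma$.

*Functions in $\mathcal H_i$ take arbitrary prescribed values on any finite set $Y\subset\mathbb P_i$.* To see this, it suffices to realise the indicator of one point $z\in Y$.

- If $z\notin\Gamma$, use a bump function supported away from $\Gamma$ and from the rest of $Y$.
- If $z\in\Gamma$, then $i=1$. Choose a relatively clopen set $\Gamma'\subseteq\Gamma$ with $\Gamma'\cap Y=\{z\}$. Use a smooth function equal to $1$ near $\Gamma'$ and to $0$ near $(\Gamma\cup Y)\setminus\Gamma'$.

Now fix a graph $G$, a root $v_0\in V$, a partition of $V$ into $s\ge2$ parts, and an integer $k\ge1$. Let $E'$ be the set of crossing edges and put $m=|E'|$. Let $L\subset X^V$ be the space of vectors that are constant on each part and zero at $v_0$. Then $\dim L=d(s-1)$.

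Let $M\subseteq X^V\times L^k$ be the open set of tuples $(q,u^1,\dots,u^k)$ for which the $(k+1)m$ vectors
$$q_e,\quad q_e+u^j_e\qquad(e\in E',\ 1\le j\le k)$$
are non-zero and have distinct directions, all lying in $\mathbb P_i$. Define
$$\Theta_h:M\to\mathbb R^{km},\qquad\Theta_h=\bigl(\log N_h(q_e+u^j_e)-\log N_h(q_e)\bigr)_{e\in E',\,1\le j\le k}.$$

The next lemma adapts the usual multijet transversality argument [GG].

**Lemma 4.** *For a residual set of $h\in\mathcal H_i$, and for all choices of the data above, $Z=\Theta_h^{-1}(0)$ is empty or a manifold of dimension*
$$D+k\bigl(d(s-1)-m\bigr).\tag{4}$$

*Proof.* There are countably many choices of data, so fix one.

The map $h\mapsto\Theta_h-\Theta_0$ is linear. Let $z\in M$. By the interpolation property, there is a finite-dimensional subspace $\mathcal F\subseteq\mathcal H_i$ on which $g\mapsto\Theta_g(z)-\Theta_0(z)$ is onto $\mathbb R^{km}$. The same holds at all points of an open neighbourhood $M_z$ of $z$. Choose a compact neighbourhood $M_z'\subset M_z$ of $z$.

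Consider the set of $h$ for which $d\Theta_h$ is onto at every zero of $\Theta_h$ in $M_z'$. This set is open, by compactness. It is also dense. Indeed, for any $h$, the map $(z',g)\mapsto\Theta_{h+g}(z')$ is a submersion on $M_z\times\mathcal F$. By parametric transversality, $0$ is a regular value of $\Theta_{h+g}|_{M_z}$ for almost every $g\in\mathcal F$.

Countably many of the sets $M_z'$ cover $M$. Hence $0$ is a regular value of $\Theta_h$ for a residual set of $h$, and (4) follows. ∎

For $i=0,1$, choose an arbitrarily small $h_i\in\mathcal H_i$ as in Lemma 4, and put $\nu_i=N_{h_i}$.

### Rigidity

Call $p$ *non-parallel* if its edge vectors are non-zero and pairwise non-parallel. Since $d\ge2$, almost every placement is non-parallel.

**Lemma 5.** *Let $p$ be non-parallel.*

*(a) If $G$ has $d$ edge-disjoint spanning trees, then for both $\nu_0$ and $\nu_1$ every flex consists of translates of $p$.*

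*(b) If $G$ is $2d$-edge-connected, then $(G,p)$ is locally rigid for $\nu_1$.*

*Proof.* Put $S=\{q:f(q)=f(p),\ q_{v_0}=p_{v_0}\}$. Choose a neighbourhood $U$ of $p$ on which $\langle q_e,p_e\rangle>0$ for all $e$, and on which the directions of different edges range over disjoint sets. Then
$$q,q'\in S\cap U\text{ and }[q_e]=[q'_e]\quad\Longrightarrow\quad q_e=q'_e.\tag{5}$$

(a) Suppose the claim fails. Subtracting the motion of $v_0$ from the flex, we find a non-constant path in $S\cap U$. Hence there is an injective path $\gamma$ in $S\cap U$.

Choose a non-degenerate compact parameter interval $J$ for which the set
$$E'=\{e:\gamma_e\text{ is non-constant on }J\}$$
is minimal under inclusion. This set is non-empty, because $G$ is connected, $v_0$ is fixed and $\gamma$ is injective.

Partition $V$ into the components of $(V,E\setminus E')$. Then $\gamma(t)-\gamma(t')\in L$ for all $t,t'\in J$. It follows that $E'$ is exactly the set of crossing edges, and that $s\ge2$.

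Let $e\in E'$. By minimality and (5), the direction $[\gamma_e]$ is non-constant on every non-degenerate subinterval of $J$. So the preimage under $[\gamma_e]$ of a point, or of the totally disconnected set $\Gamma$, is closed and nowhere dense in $J$.

Take $k=D+1$. We can now choose $t_0,\dots,t_k$ successively in the interior of $J$ so that the directions $[\gamma_e(t_j)]$, for $e\in E'$ and $0\le j\le k$, are distinct and lie outside $\Gamma$. The map
$$(\tau_1,\dots,\tau_k)\mapsto\bigl(\gamma(t_0),\ \gamma(\tau_1)-\gamma(t_0),\dots,\gamma(\tau_k)-\gamma(t_0)\bigr)$$
is then a continuous injection from a neighbourhood of $(t_1,\dots,t_k)$ in $\mathbb R^k$ into $Z$. But (F4) and (4) give $\dim Z\le D<k$. This contradicts invariance of domain.

(b) Suppose the claim fails. Then there are $q^j\in(S\cap U)\setminus\{p\}$ with $q^j\to p$. Pass to a subsequence on which the non-empty set $E'=\{e:q^j_e\ne p_e\}$ does not depend on $j$. Partition $V$ as in (a). Then $E'$ is the set of crossing edges, and $q^j-p\in L$.

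For $e\in E'$, the directions $[q^j_e]$ tend to $[p_e]$, and by (5) they never equal it. Pass to a further subsequence on which they are all distinct. Since $\mathbb P_1=\mathbb P$, for every $k$ we have
$$(p,\ q^1-p,\dots,q^k-p)\in Z.$$
But $m\ge ds$, so (4) is negative when $k>n$. This is a contradiction. ∎

Apply (a) to a non-parallel placement of $K_{2d+1}$ whose edge vectors span $\mathbb R^d$. Any path of linear isometries starting at the identity must fix those vectors, and so is constant. By (F1), **both $\nu_0$ and $\nu_1$ have only finitely many linear isometries**.

### Flexibility

*The norm $\nu_0$.* Choose Euclidean rotations $R_j\ne I$ with $R_j\to I$. Then $1_{\mathcal A}\circ R_j\to1_{\mathcal A}$ in $L^1(\mu)$. Pass to a subsequence converging almost everywhere.

For almost every $p\in\mathcal A$, we then have $R_jp\in\mathcal A$ for all large $j$. Since $h_0=0$ on $\Gamma$, this gives $f(R_jp)=f(p)$. For almost every $p$, no $R_jp$ is a translate of $p$. As $R_jp\to p$, (F1) shows that almost every $p\in\mathcal A$ fails to be locally rigid. With Lemma 5(a), this proves part 1.

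*The norm $\nu_1$.* If $[x]\in\Gamma$, then $d\nu_1(x)$ is a multiple of $\langle x,\cdot\rangle$. So for $p\in\mathcal A$ and any skew-symmetric matrix $T$, the vector $(Tp_v)_{v\in V}$ is an infinitesimal flex. Choose $T$ with $Tp_e\ne0$ for some edge $e$. This infinitesimal flex is not a translation, so it is not in $\mathcal T(p)$. With Lemma 5(b), this proves part 2. ∎

## 5. Proof of Theorem C

Suppose $p\in W$ admits an expansion
$$f(p+h)=f(p)+Ah+\tfrac12Q(h,h)+o(|h|^2),\tag{6}$$
with $Q$ symmetric and bilinear. Call $(G,p)$ *second-order rigid* if the equations
$$Au=0,\qquad Aw+Q(u,u)=0$$
force $u\in\mathcal T(p)$. In Euclidean space this is Connelly's notion [C], and its relation to quadratic growth is studied in [GHT].

**Lemma 6.** *(a) Every infinitesimally rigid framework is $1$-rigid.*

*(b) If $\gamma(t)=p+tu+o(t)$ with $u\notin\mathcal T(p)$, and $f(\gamma(t))-f(p)=o(t^\alpha)$ as $t\downarrow0$, then $(G,p)$ is not $\alpha$-rigid.*

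*(c) Whenever (6) holds, second-order rigidity is equivalent to $2$-rigidity. In particular, it implies local rigidity.*

*Proof.* Whether a framework is $\alpha$-rigid does not depend on the inner product used to measure distance. So use an invariant one, as in (F1).

Suppose $p\in W$ is not $\alpha$-rigid. There are $q^j\to p$, outside $\mathcal O_p$, with
$$|f(q^j)-f(p)|=o\bigl(\operatorname{dist}(q^j,\mathcal O_p)^\alpha\bigr).$$
Let $g_jp$ be a point of $\mathcal O_p$ nearest to $q^j$, where $g_j$ is an isometry. Put $h_j=g_j^{-1}q^j-p$. Then
$$0\ne h_j\to0,\qquad h_j\perp\mathcal T(p),\qquad f(p+h_j)-f(p)=o(|h_j|^\alpha).$$
Along a subsequence, $h_j/|h_j|$ converges to a unit vector $u\perp\mathcal T(p)$, and $df(p)u=0$. Taking $\alpha=1$ proves (a).

If $\alpha=2$ and (6) holds, we also get $A(2h_j/|h_j|^2)\to-Q(u,u)$. The image of $A$ is closed, so $Aw+Q(u,u)=0$ for some $w$. Thus second-order rigidity implies $2$-rigidity.

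For (b), note that $\operatorname{dist}(\gamma(t),\mathcal O_p)\ge ct$ for some $c>0$ and all small $t>0$. This holds because $u$ is not tangent to the embedded manifold $\mathcal O_p$.

For the remaining implication in (c), apply (b) to $\gamma(t)=p+tu+\frac12t^2w$. ∎

By Lemma 6(a), infinitesimal rigidity implies $\alpha$-rigidity for every $\alpha\ge1$. For the converses, put
$$W_r=\{q\in W:\operatorname{rank}df(q)=r\}.$$
By Lebesgue's density theorem, almost every $p$ lies in some $W_r$ and is a density point of it. Fix such a $p$, put $A=df(p)$, and suppose there is $u\in\ker A\setminus\mathcal T(p)$.

### Part 1

After discarding a null set, (F3) gives both (6) and
$$df(p+h)=A+Q(h,\cdot)+o(|h|)\qquad(p+h\in W).$$
By density, there are $t_j\downarrow0$ and $u_j\to u$ with $p+t_ju_j\in W_r$. The maps $A_j=df(p+t_ju_j)$ converge to $A$ and have the same rank as $A$. So their kernels converge to $\ker A$, and we can choose $z_j\in\ker A_j$ with $z_j\to u$. Then
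$$0=t_j^{-1}A_jz_j=A(z_j/t_j)+Q(u,u)+o(1).$$
Hence $Q(u,u)$ lies in the image of $A$. By Lemma 6(c), $(G,p)$ is not $2$-rigid. ∎

### Part 2

Define $\Phi$ and $F=f\circ\Phi^{-1}$ as in Lemma 1. Now $\Phi$ is a $C^k$ diffeomorphism near $p$. By (2), the $C^{k-1}$ map $\partial_yF$ vanishes on a set of density one at $z_0=\Phi(p)$.

Its Taylor polynomial of degree $k-1$ at $z_0$ must therefore be zero. Otherwise, the lowest-order non-zero term would make $\partial_yF$ non-zero throughout a truncated open cone with vertex $z_0$. Thus
$$\partial_yF(z)=o(|z-z_0|^{k-1}).$$
The curve (3) has initial velocity $u$, and integration gives $f(\gamma(t))-f(p)=o(t^k)$. By Lemma 6(b), $(G,p)$ is not $k$-rigid. ∎

### Part 3

Below, $c$ denotes positive constants whose value may change.

*A function of one variable.* Choose $\lambda>1$ and $\beta>k-1$ with $\lambda(\beta+1)=\alpha$. Construct a Cantor set $K\subset[0,1]$ as follows. At stage $j\ge1$, remove a central open interval of length $\ell_j=c_02^{-\lambda j}$ from each of the $2^{j-1}$ remaining intervals. Take $c_0>0$ so small that $\sum_j2^{j-1}\ell_j<1$. Then $K$ has positive measure.

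Fix a non-zero smooth function $b\ge0$ with compact support in $(0,1)$. On each removed interval $(a,a+\ell)$ put $w(t)=\ell^\beta b((t-a)/\ell)$, and put $w=0$ elsewhere. The contribution of stage $j$ has $C^{k-1}$ norm $O(\ell_j^{\beta-k+1})$, which is summable. So $H(t)=\int_0^tw$ is non-decreasing and $C^k$, with $H'=0$ on $K$.

If $s,s'\in K$ are first separated at stage $j$, then $|s-s'|\le2^{1-j}$. Hence
$$|H(s)-H(s')|\ge c\,\ell_j^{\beta+1}\ge c|s-s'|^\alpha.$$
Let $s$ be a density point of $K$. For $t$ near $s$, there is $s'\in K$ between $s$ and $t$ with $|s'-s|\ge|t-s|/2$. By monotonicity,
$$|H(t)-H(s)|\ge c|t-s|^\alpha\quad\text{for $t$ near $s$}.\tag{7}$$

*The norm.* Choose a non-parallel planar placement of $K_4$ in which an edge $e_0$ has argument $0$. Choose $\eta_0>0$ and a small neighbourhood $U$ of this placement with two properties: its members are non-parallel, and the arguments of the other five edges avoid $[-2\eta_0,2\eta_0]$ modulo $\pi$. Choose $\eta\in(0,\eta_0)$ so that the submersion $\theta(p)=\arg p_{e_0}$ takes every value in $[0,\eta]$ on $U$.

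Let $h$ be a $\pi$-periodic $C^k$ function, supported in $[-2\eta_0,2\eta_0]$ modulo $\pi$, with $h(\theta)=H(\theta/\eta)$ on $[0,\eta]$. By (F5), for small $\kappa>0$ the formula
$$\|x\|=|x|e^{\kappa h(\arg x)}$$
defines a norm.

This norm equals $|\cdot|$ on an open cone but not everywhere, so it does not come from an inner product. Its linear isometry group is therefore finite, because an infinite compact subgroup of $GL_2(\mathbb R)$ contains a conjugate of $SO(2)$.

*The placements.* Consider those $p\in U$ for which $\theta(p)/\eta$ is a density point of $K$. They form a set of positive measure. For such $p$, the derivative $h'$ vanishes at all six edge arguments. So the Euclidean infinitesimal rotation is an infinitesimal flex outside $\mathcal T(p)$.

It remains to prove $\alpha$-rigidity. Let $q$ be near $p$, and put $\delta=|f(q)-f(p)|$. The framework $(K_4-e_0,p)$ consists of two non-degenerate triangles sharing an edge, so it is infinitesimally rigid in the Euclidean plane. On $U$, its five edges have their Euclidean lengths. By Lemma 6(a), there is a Euclidean congruent copy $p'$ of $p$ with $|q-p'|=O(\delta)$.

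Since $p'$ is near $p$, it is a translate of the rotation of $p$ through a small angle $\tau$. Since $f$ is Lipschitz, $|f(p')-f(p)|=O(\delta)$. The $e_0$-coordinate and (7) then give $|\tau|^\alpha=O(\delta)$. Therefore
$$\operatorname{dist}(q,\mathcal O_p)=O(\delta+|\tau|)=O(\delta^{1/\alpha}).\qquad∎$$

## 6. Proof of Theorem D

The use of Baire-typical norms follows a familiar approach in discrete geometry; see [ABS].

For $\varphi\in((\mathbb R^d)^*)^E$, define $R(\varphi)u=(\varphi_e(u_e))_{e\in E}$. Let $\rho(G)$ be the maximum rank of $R(\varphi)$ over all $\varphi$. We need the following fact, due to Whiteley [W]:
$$\rho(G)=d(n-1)\iff G\text{ has $d$ edge-disjoint spanning trees}.\tag{8}$$
Given the trees, take $\varphi_e$ to be the $i$th coordinate functional on the $i$th tree. The kernel then consists of the translations. If there are no such trees, (F4) gives a partition with fewer than $\dim L=d(s-1)$ crossing edges, where $L$ is as in Section 4. Every $R(\varphi)$ then kills a non-zero vector of $L$, and such a vector is not a translation.

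For a norm $\nu$, let $U_G(\nu)$ be the set of placements $p$ such that $\operatorname{rank}R(\varphi)=\rho(G)$ for every choice of subgradients $\varphi_e\in\partial\nu(p_e)$. Put
$$\mathcal N_G=\{\nu:\mu(U_G(\nu))=1\}.$$

**$\mathcal N_G$ is a $G_\delta$ set.** Suppose $\nu_j\to\nu$ and $p^j\to p$. Subgradients of $\nu_j$ at $p^j_e$ are bounded, and their limit points are subgradients of $\nu$ at $p_e$. Having rank less than $\rho(G)$ is a closed condition. Hence $\{(\nu,p):p\in U_G(\nu)\}$ is open.

By Fatou's lemma, $\nu\mapsto\mu(U_G(\nu))$ is lower semicontinuous. So $\mathcal N_G$ is the intersection of the open sets $\{\nu:\mu(U_G(\nu))>1-1/j\}$.

**$\mathcal N_G$ is dense.** By polyhedral approximation, norms of the form
$$\nu(x)=\Bigl(\bigl(\textstyle\sum_i\ell_i(x)^{2l}\bigr)^{1/l}+\eta|x|^2\Bigr)^{1/2}$$
are dense. Here $l\in\mathbb N$, $\eta>0$, and the finitely many linear forms $\ell_i$ span the dual space. Such a norm is analytic away from $0$ and satisfies the Hessian condition of (F5). Fix one, and fix a non-parallel placement $p$.

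Choose $\varphi$ with $\operatorname{rank}R(\varphi)=\rho(G)$ and $\varphi_e(p_e)\ne0$ for all $e$. Both conditions hold for generic $\varphi$. Rescale each $\varphi_e$ so that $\varphi_e(p_e)=\nu(p_e)$. Then $\psi_e=\varphi_e-d\nu(p_e)$ vanishes at $p_e$. Define
$$g_e(x)=\frac{\psi_e(x)\langle x,p_e\rangle}{|x|^{2|E|}}\prod_{e'\ne e}\bigl(|x|^2|p_{e'}|^2-\langle x,p_{e'}\rangle^2\bigr).$$
This function is even, $0$-homogeneous and analytic away from $0$. It vanishes at every edge vector of $p$. Its derivative is zero at $p_{e'}$ for $e'\ne e$, and is a positive multiple of $\psi_e$ at $p_e$.

Hence, for a suitable linear combination $g$ of the $g_e$, the function $\nu_t=\nu\cdot(1+tg)$ satisfies
$$d\nu_t(p_e)=(1-t)\,d\nu(p_e)+t\varphi_e\qquad(e\in E).$$
Some minor of order $\rho(G)$ of $R\bigl((d\nu_t(p_e))_e\bigr)$ is a polynomial in $t$ that is non-zero at $t=1$. So it is non-zero for all sufficiently small $t\ne0$. For such $t$, (F5) shows that $\nu_t$ is a norm.

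Fix such a $t$, and regard the minor as a function of the placement. It is analytic on $\{q:q_e\ne0\text{ for all }e\}$, which is connected because $d\ge2$. It is non-zero at $p$, so it is non-zero almost everywhere. Thus $\nu_t\in\mathcal N_G$, which proves density.

**Conclusion.** There are countably many finite graphs, so $\bigcap_G\mathcal N_G$ is a dense $G_\delta$ set. For a norm in this set, almost every placement of each graph $G$ is regular, with rank $\rho(G)$.

Apply (8) to a regular, affinely spanning placement of $K_{2d+1}$. Its only infinitesimal flexes are translations, so the Lie algebra of the isometry group consists of translations. Hence $\dim\mathcal T(p)=d$ for every placement of every graph.

A regular framework is therefore infinitesimally rigid exactly when $\rho(G)=d(n-1)$. Now (8) and Theorem A(3) complete the proof. ∎
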